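\documentclass[12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title{The Best Approximation Ratio of Greedy-Type Algorithms for the Metric Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm for the metric Traveling Salesman Problem scans the edges by nondecreasing length and irrevocably accepts or rejects each of them. Its approximation ratio is $\Theta(\log n)$. We prove that the best ratio attainable by any algorithm of this kind is $\Theta(\sqrt{\log n})$. The upper bound is achieved on all metric instances by a deterministic polynomial time algorithm. The lower bound holds already for euclidean and rectilinear instances, even if the algorithm is randomized, has unlimited computing power, and may look ahead by a constant factor in length.
\end{abstract}

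{\small\textbf{keywords:} traveling salesman problem; greedy algorithm; priority algorithm; approximation algorithm}

\section{Introduction}

An instance of the \emph{metric Traveling Salesman Problem} (TSP) is a complete graph on a set $V$ of $n\ge3$ cities with nonnegative edge lengths $c$ that obey the triangle inequality. One asks for a shortest \emph{tour}, that is, a shortest cycle through all cities. In \emph{euclidean} and \emph{rectilinear} instances the cities lie in the plane and $c$ is given by the $L^2$-norm and the $L^1$-norm. The \emph{approximation ratio} of an algorithm is the supremum, over instances with $n$ cities, of the (expected) length of its tour divided by the optimum. All logarithms have base two.

The \emph{greedy algorithm} goes through the edges by nondecreasing length and accepts an edge whenever the accepted edges can still be extended to a tour. Frieze~\cite{Fri} showed in 1979 that its approximation ratio lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Brecklinghaus and Hougardy~\cite{BH} proved that it is $\Theta(\log n)$, also for euclidean and rectilinear instances. In contrast, a constant ratio is easy to obtain if all lengths may be inspected before the first edge is fixed~\cite{RSL}. So is the logarithm the price of committing to short edges before long ones are seen, or does greedy just use a poor acceptance rule?

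A \emph{scanning algorithm} knows $V$ and receives the edges with their lengths in nondecreasing order of length, ties being broken by any fixed order. It must accept or reject each edge before it sees the next, and the accepted edges must form a tour. Nothing else is required. These are the fixed priority algorithms of Borodin, Nielsen, and Rackoff~\cite{BNR}, in the version for graphs of Davis and Impagliazzo~\cite{DI}, that use the order of Kruskal's algorithm. To our knowledge, $O(\log n)$ was the best ratio known for a scanning algorithm, and a constant ratio had not been ruled out.

In Section~\ref{Sec:Lower} we show that every scanning algorithm has ratio $\Omega(\sqrt{\log n})$, even if it is randomized and the instances are euclidean or rectilinear. The instances consist of rows of points at geometrically increasing heights, a pattern that Alon and Azar~\cite{AA} used for online Steiner trees.

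Our main result is that this bound can be attained. In Section~\ref{Sec:Alg} we describe a deterministic scanning algorithm, and in Section~\ref{Sec:Ratio} we prove that its tour is at most $O(\sqrt{\log n})$ times as long as a minimum spanning tree, on every metric instance. The algorithm merges cycles as in the nearest merger heuristic of Rosenkrantz, Stearns, and Lewis~\cite{RSL}, but it may change only edges that it has not yet accepted. It therefore plans long edges on purpose, as places where later changes remain possible. The analysis rests on a bound for how often shortest paths can fold up during the scan. This bound is in the spirit of the multiscale estimates for curves of Jones~\cite{Jon} and Schul~\cite{Sch}, and its proof resembles the spider contractions of Klein and Ravi~\cite{KR}. We use no result from these papers. Our constants are large, and we make no claim about performance in practice.

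\section{A Lower Bound for All Scanning Algorithms}\label{Sec:Lower}

We allow some extra information. An algorithm has \emph{lookahead} $\kappa\ge1$ if, when deciding on an edge $e$, it knows all edges of length at most $\kappa\,c(e)$.

Let $L=\lfloor\log(n+1)\rfloor$ and $N=L2^L$. For $j=1,\dots,L$ divide $[0,N)$ into $2^{L-j}$ half-open intervals of length $w_j=L2^j$. For each interval place a \emph{city of level $j$} at $(\xi,2^j)$, where $\xi$ is uniformly distributed in the middle half of the interval. All choices are independent; see Figure~\ref{fig:inst}. This gives $2^L-1$ cities. Put the remaining ones at fixed points of $[0,N)\times\{0\}$. Lengths are given by any $L^p$-norm.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.17]
\draw (0,0) -- (64,0);
\draw (0,0) node[anchor=north] {$0$};
\draw (64,0) node[anchor=north] {$N$};
\foreach \x in {2,10,18,26,34,42,50,58} \draw[gray] (\x,2) -- ++(4,0);
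\foreach \x in {4,20,36,52} \draw[gray] (\x,4) -- ++(8,0);
\foreach \x in {8,40} \draw[gray] (\x,8) -- ++(16,0);
\draw[gray] (16,16) -- (48,16);
\foreach \x in {3,13,20,27,37,43,53,59} \fill (\x,2) circle(0.45);
\foreach \x in {10,22,41,55} \fill (\x,4) circle(0.45);
\foreach \x in {12,51} \fill (\x,8) circle(0.45);
\fill (35,16) circle(0.45);
\end{tikzpicture}
\caption{The instance for $L=4$. Each city is chosen at random on its segment.}
\label{fig:inst}
\end{figure}

Walking along $[0,N]\times\{0\}$ and back, with a vertical detour to each city, shows that the optimum is at most
\begin{equation}\label{eq:opt}
2N+\sum_{j=1}^L 2^{L-j}\cdot2\cdot2^j~=~4N .
\end{equation}

\begin{lemma}\label{lem:lower}
The tour $T$ of a deterministic scanning algorithm with lookahead $\kappa$ satisfies $\mathbb E\,c(T)\ge N\sqrt{L/(128\kappa)}$.
\end{lemma}

\begin{proof}
Let $t_j=2^{j-1}/\kappa$, and let $F_j$ be the set of cities incident to an edge of $T$ of length at least $t_j$. There are at least $|F_j|/2$ such edges. For any edge $e$, the numbers $t_j\le c(e)$ sum to at most $2c(e)$. Hence
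\begin{equation}\label{eq:a}
c(T)~\ge~\sum_{j=1}^L\frac{2^j|F_j|}{8\kappa}.
\end{equation}

Let $v$ be a city of level $j$. All edges at $v$ have length at least $2^{j-1}$, so $v$ and its neighbors in $T$ belong to $F_j$. The set $F_j$ is determined by the decisions on edges shorter than $t_j$, and no edge at $v$ is known when these are made. Thus $F_j$ does not change if only $v$ is moved.

Fix all other cities. Let $g_v\ge1$ be the number of cities of $F_j$ with first coordinate in the interval of $v$, and let $s=w_j/(8g_v)$. Cities outside this interval are at least $w_j/4>s$ away from $v$. So the probability that another city of $F_j$ lies within $s$ of $v$ is at most $g_v\cdot2s/(w_j/2)=1/2$. Orient $T$. The edge leaving $v$ then has conditional expected length at least $w_j/(16g_v)$. The $2^{L-j}$ numbers $g_v$ of level $j$ sum to at most $|F_j|$, and the Cauchy--Schwarz inequality gives
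\begin{equation}\label{eq:b}
\mathbb E\,c(T)~\ge~\sum_{j=1}^L\mathbb E\,\frac{w_j4^{L-j}}{16|F_j|}~=~\sum_{j=1}^L\mathbb E\,\frac{N^2}{16L\,2^j|F_j|}.
\end{equation}
The $j$th fractions in (\ref{eq:a}) and (\ref{eq:b}) have geometric mean $N/\sqrt{128\kappa L}$. Averaging the two bounds proves the lemma.\qed
\end{proof}

\begin{theorem}\label{thm:lower}
On euclidean and on rectilinear instances with $n$ cities, every randomized scanning algorithm with lookahead $\kappa$ has approximation ratio at least $\frac1{46}\sqrt{\lfloor\log(n+1)\rfloor/\kappa}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lower} to each outcome of the random choices of the algorithm. By averaging, there is a fixed instance on which the expected tour length is at least $N\sqrt{L/(128\kappa)}$. Now use (\ref{eq:opt}).\qed
\end{proof}

\section{The Link Algorithm}\label{Sec:Alg}

Let $M$ be the length of a minimum spanning tree. Let $\lambda=2^\tau$ be the least power of two with $\lambda\ge\max\{2^{16},\sqrt{\log n}\}$. For $i\in\mathbb Z$ put
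$$R_i=2^i\qquad\text{and}\qquad\rho_i=\lambda R_i=R_{i+\tau}.$$
\emph{Phase $i$} scans the edges with length in $(R_{i-1},R_i]$.

The idea is to have, during phase $i$, a changeable edge of length about $R_i$ within distance $O(\rho_i)$ of most cities. Then merging two cycles costs $O(\lambda)$ times a spanning tree edge. Providing these edges, which we call links, costs $O(M/\lambda)$ in each of $O(\log n)$ relevant phases, and our choice of $\lambda$ balances the two costs. The difficulty is that only upper bounds are known for unscanned edges. An edge that was meant to be long may appear at any moment, and once it is rejected it is lost.

\subsection{The Plan}

At any moment, $H$ denotes the graph of all edges scanned so far. Its components are the \emph{clusters}. From now on \emph{distance} always means the shortest path distance $d$ in $H$, which is infinite between clusters. We have $c\le d$, and $d$ never increases. The \emph{span} of an edge is the distance between its endpoints.

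The algorithm maintains a \emph{plan}, a set of disjoint cycles covering $V$. Loops and cycles of two parallel edges are allowed. Each planned edge is \emph{accepted}, or \emph{open} (not yet scanned), or \emph{broken} (neither of these). A broken edge must leave the plan at some time. Some open or broken edges are marked \emph{active}, and their endpoints are the \emph{ports}. Two planned edges are \emph{independent} if they are disjoint and no edge of $H$ joins an endpoint of one to an endpoint of the other. We maintain the following conditions.
\begin{itemize}
\item[(i)] All accepted edges are planned. Each cycle lies in one cluster and has an active edge.
\item[(ii)] The broken edges are active and pairwise independent.
\item[(iii)] No edge of $H$ joins ports on different cycles.
\end{itemize}
Initially every city carries a broken active loop. Edges of length zero, if there are any, are first treated by the greedy rule. This joins each class of coinciding cities into a path, and an edge between the ends of the path takes the role of the loop. We may assume that there are at least two classes.

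The plan is changed only by \emph{exchanges}. An exchange at $(a,x)$ takes two independent edges $\{a,b\}$ and $\{x,y\}$, neither of them accepted. It replaces them by $\{a,x\},\{b,y\}$ or by $\{a,y\},\{b,x\}$, chosen so that the one or two cycles involved yield a single cycle. By independence the new edges are open. They are active unless we say otherwise. By the triangle inequality, an exchange at $(a,x)$ increases the total length by at most $2c(\{a,x\})\le 2d(a,x)$ and the total span by at most $2d(a,x)$.

\subsection{The Phases}

Each phase has its own set of \emph{guards}, which is empty at first. To \emph{test} a port $a$ in phase $i$ means to make it a guard if no guard is within distance $\rho_i$ of $a$ and some city in its cluster has distance more than $\rho_i$ from $a$. A guard keeps this status until the phase ends, even if it ceases to be a port.

An edge $e=\{a,x\}$ is scanned as follows.
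\begin{itemize}
\item[(S1)] Add $e$ to $H$. If both $a$ and $x$ lie on broken edges, exchange these. Otherwise, if $a$ and $x$ are ports on different cycles, exchange an active edge at $a$ with one at $x$. Here independence refers to $H$ before $e$ was added, so $e$ itself may become planned.
\item[(S2)] Treat the planned copies of $e$, of which there are at most two, in turn. An inactive copy is accepted. For an active copy, first test both endpoints. The copy becomes broken if it is the only active edge of its cycle, or if it has a guard as an endpoint and is independent of all broken edges. Otherwise it becomes accepted and inactive. The algorithm accepts $e$ if and only if a copy is accepted.
\end{itemize}

Phase $i$ is followed by \emph{transition $i$}. It is carried out when the first edge longer than $R_i$ appears, before this edge is added to $H$. Empty phases have transitions too. Put $j=i+1$.
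\begin{itemize}
\item[(T1)] While some cluster contains two cycles, take two closest ports $a,x$ on different cycles and exchange active edges at $(a,x)$.
\item[(T2)] Call an active edge \emph{short} if its span is at most $100\rho_i$, and \emph{long} otherwise. A \emph{site} with \emph{foot} $a$ is a pair of short active edges $\{a,b\},\{x,y\}$ with $1000\rho_i\le d(a,x)\le3000\rho_i$. Choose a maximal set of sites whose feet have pairwise distances greater than $\lambda\rho_i$, and perform the exchange at each of them. The new edge at $a$ is made inactive. It is called a \emph{link for phase $i+\tau$} with foot $a$.
\item[(T3)] While two broken edges have endpoints at distance at most $40\rho_j$, exchange them.
\item[(T4)] Choose a maximal set $X_j$ of ports with pairwise distances greater than $40\rho_j$ that contains an endpoint of every broken edge. For $x\in X_j$ let $f_x$ be an active edge at $x$, the broken one if there is one. A link is \emph{available at $x$} if it is an open link for phase $j$ whose foot has distance between $\rho_j$ and $10\rho_j$ from $x$.

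If fewer than two links are available at $x$, select $f_x$. Otherwise select one available link and, if $f_x$ is broken, exchange $f_x$ with another one. Make exactly the selected edges active. Then start phase $j$ by testing each $x\in X_j$ that still lies on a broken edge.
\end{itemize}
A link made in transition $i$ has span between $800\rho_i$ and $3200\rho_i$ at that time. In particular, a link for phase $j$ has span at most $\rho_j/20$.

These rules are followed until an edge appears that joins the last two clusters. Before adding it to $H$, the algorithm \emph{finishes} the plan. It applies (T1). In each cluster it orders the broken edges by the first visit to an endpoint in a depth-first traversal of a minimum spanning tree, and exchanges them in consecutive pairs. At most one broken edge remains in each cluster. It then exchanges an active edge of one cluster with one of the other, using the broken edges where they exist. From now on it accepts exactly the planned edges.

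\begin{lemma}\label{lem:correct}
The link algorithm is well defined, maintains {\rm(i)--(iii)}, and returns a tour. Moreover, during each phase
\begin{itemize}
\item[\rm(iv)] every broken edge has a guard as an endpoint or is the only active edge of its cycle.
\end{itemize}
\end{lemma}

\begin{proof}
The edges exchanged in (S1) were independent before $e$ was added, by (ii) or (iii). A city lies on at most one broken edge, and exchanging active edges does not change the set of ports. So (S1) repairs any violation of (ii) or (iii) caused by $e$. In (S2) the last active edge of a cycle is never accepted, and in particular at most one copy of $e$ is. Such a last edge is independent of all broken edges by (iii), because they are active and lie on other cycles. Thus (S2) preserves (i)--(iii).

The exchanges in (T1) and (T3) are possible by (iii) and (ii). After (T1) each cluster carries one cycle. The two edges of a site are at least $800\rho_i>R_i$ apart and hence independent. Different chosen sites are disjoint, as each lies within $3100\rho_i$ of its foot. In (T4) no link is available at two members of $X_j$. The endpoints of a link available at $x$ have distance at least $0.95\rho_j$ from $x$, so the link is independent of a broken edge at $x$. Every cluster meets $X_j$, and every broken edge is removed or selected. So transitions preserve (i)--(iii).

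A city $x\in X_j$ that is tested at the start of phase $j$ becomes a guard unless its cluster lies within $\rho_j$ of $x$. In that case $x$ is the only member of $X_j$ in its cluster, and $f_x$ is the only active edge there. So (iv) holds at the start of the phase. It holds for each edge broken in (S2). It persists because an exchange involving a cycle with only one active edge removes that edge.

The finished plan is a single cycle without broken edges. It consists of all accepted edges and of edges that are still to be decided. Hence the output is a tour.\qed
\end{proof}

The algorithm starts with the first nonempty phase. The number of phases is then at most two plus the logarithm of the ratio of the largest to the smallest positive length. So the running time is polynomial in the input size.

\section{The Approximation Ratio of the Link Algorithm}\label{Sec:Ratio}

Let $I$ be the phase in which the plan is finished. For $i<I$ let $d_i$ be the distance and $k_i\ge2$ the number of clusters after phase $i$. We include the empty phases before the start, in which nothing changes. All sums over $i$ range over $i<I$, and all implied constants are absolute.

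If $k(t)$ is the number of components formed by the edges of length at most $t$, then $M=\int_0^\infty(k(t)-1)\,dt\ge\sum_i R_ik_i/4$. Hence
\begin{equation}\label{eq:k}
\sum_i\rho_ik_i~\le~4\lambda M .
\end{equation}
Put $\mu_i=\min\{n\rho_i,M/\lambda\}$. As $R_i<M$ for $i<I$, at most $\log(n\lambda^2)+1$ indices satisfy $n\rho_i>M/\lambda$. The other terms form a geometric series. Since $\log n\le\lambda^2$, we get
\begin{equation}\label{eq:mu}
\sum_i\mu_i~=~O(\lambda M).
\end{equation}
Finally, doubling a minimum spanning tree of each cluster shows that a set $X$ with pairwise $d_i$-distances greater than $r$ satisfies
\begin{equation}\label{eq:pack}
|X|~\le~k_i+\min\{n,2M/r\}.
\end{equation}

\subsection{Folding Paths}

A \emph{tube} is given by a moment of the scan, a shortest path $P$ in the graph $H$ of that moment, and a \emph{width} $w>0$ such that all edges of $H$ have length at most $w/20$. Its vertices are the cities within distance $w$ of $P$ at that moment. A \emph{bundle} $B$ is a set of tubes. We write $\ell(B)$ for the total length of its paths and $W(B)$ for the union of its vertex sets.

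\begin{lemma}\label{lem:fold}
Let finitely many bundles be arranged in rounds, such that the tubes in each round are pairwise vertex-disjoint. Suppose that each bundle $B$ has a number $0\le\delta(B)\le0.6\,\ell(B)$ with the following property: at the moment of any tube in a later round, of width $w$ say, the diameter of $W(B)$ is at most $\delta(B)$, and $\delta(B)\le w/20$. Then $\sum_B\ell(B)\le3M$.
\end{lemma}

\begin{proof}
We maintain a family of weighted subsets of $V$. Initially it consists of the edges of the tree that Kruskal's algorithm finds in the scan, weighted by their lengths. Consider a tube of the current round, with path $P$, width $w$, and vertex set $W$. A member of the family is \emph{present} if it is a tree edge already scanned at the moment of the tube, or if it was added in an earlier round. The tube \emph{uses} the present members contained in $W$. After each round we delete all used members and add $W(B)$ with weight $\delta(B)$ for each bundle $B$ of the round.

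Members are only replaced by supersets. So at the moment of a tube each scanned tree edge lies in a present member, and the present members connect each cluster. The weight of a present member is at least its diameter and at most $w/20$.

We claim that the tube uses weight at least $0.95\,c(P)$. Regard the used members as a hypergraph on $W$. Let $C$ be a component that meets $P$, and let $m$ be its total weight. The diameter of $C$ is at most $m$. If $C$ is a whole cluster, then $m\ge c(P)$ and we are done. Otherwise some present member meets $C$ without being contained in it. This member is not used, so it contains a city outside $W$. Therefore $m+w/20>w$. Orient $P$. As it is a shortest path, its edges that start in $C$ have total length at most $m+w/20\le20m/19$. Summing over $C$ proves the claim.

Tubes of one round use different members. So each bundle $B$ lowers the total weight by at least $0.35\,\ell(B)$. The total weight starts at $M$ and stays nonnegative.\qed
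\end{proof}

\subsection{Ports and Links}

We first show that the guards keep a port near every city, up to a small set of exceptional edges.

\begin{lemma}\label{lem:ports}
For each $i<I$ there is a set $Z_i$ of scanned edges with $c(Z_i)=O(\mu_i)$ such that, at the end of phase $i$, every city is joined to a port by a path in $H$ whose edges outside $Z_i$ have total length at most $250\rho_i$.
\end{lemma}

\begin{proof}
Suppose that a guard $g$ ceases to be a port in phase $i$. Then its last active edge $e$ is accepted because it is not independent of some broken edge $f$. By (iii), $e$ and $f$ lie on the same cycle. By (iv), an endpoint of $f$ is a guard. Call it the \emph{parent} of $g$. It is still a port, and it is joined to $g$ by a path of length at most $3R_i$ in $H$. This defines a forest on the guards of phase $i$ whose roots are ports at the end of the phase. Call a tree of this forest \emph{large} if it has at least ten guards. Let $Z_i$ consist of the paths from guards to their parents in all large trees of all phases up to $i$. Clearly $c(Z_i)\le6nR_i$.

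Split each large tree into groups as follows. Repeatedly cut off the subtree of a deepest node whose subtree has at least ten nodes, and add the at most nine remaining nodes to the last group. Each group has at least ten guards, all within nine tree steps of one of them. So its diameter at the end of phase $i$ is at most $54R_i$.

For each guard $g$ define a tube of width $\rho_i/4$ at the moment when $g$ becomes a guard. Its path starts at $g$ and has length between $\rho_i/5$ and $\rho_i/4$. Such a shortest path exists because some city of the cluster is more than $\rho_i$ away. The tube lies within $\rho_i/2$ of $g$. A new guard is more than $\rho_i$ away from all earlier ones and distances never increase, so the tubes of one phase are disjoint. Each group thus gives a bundle $B$ with $\ell(B)\ge2\rho_i$, and from the end of the phase on $W(B)$ has diameter at most $\rho_i+54R_i\le\delta(B):=1.2\rho_i$. As $1.2\rho_i\le\rho_{i+7}/80$, Lemma~\ref{lem:fold} applies with the phases of one residue class modulo $7$ as rounds. If $\gamma_i$ guards of phase $i$ lie in large trees, we obtain $\sum_i\rho_i\gamma_i\le105M$. Hence every $Z_i$ has length at most $315M/\lambda$, and $c(Z_i)=O(\mu_i)$ follows.

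Now let $v$ be a port at the start of phase $i$. If it ceases to be a port, it is tested at that moment. So either a guard is then within distance $\rho_i$ of $v$, or its whole cluster is. In the second case we pass to a remaining port of the cluster, which exists by (i), and repeat. At the last such step the cluster contains $v$ and has diameter at most $2\rho_i$. Thus at the end of the phase $v$ is within $3\rho_i$ of a port or a guard. A guard is joined to its root inside $Z_i$ or by a path of length at most $24R_i\le\rho_i$. So $v$ reaches a port using length at most $4\rho_i$ outside $Z_i$.

In transition $i-1$, a port lost in (T2) is within $100\rho_{i-1}$ of a remaining port, and a port lost in (T4) is within $50\rho_i$ of a new one. The other steps do not change the ports. Since $Z_{i-1}\subseteq Z_i$ and
$$250\rho_{i-1}+100\rho_{i-1}+50\rho_i+4\rho_i~\le~250\rho_i,$$
the lemma follows by induction, starting from the initial plan.\qed
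\end{proof}

Call an exchange between different cycles a \emph{merge}. Phase $i$ starts with $k_{i-1}$ cycles, so phase $i$ and transition $i$ together contain fewer than $k_{i-1}$ merges. Let $y_i$ be the number of links made in transition $i$, and let $h_i$ be the number of long active edges just before its step (T2).

\begin{lemma}\label{lem:sums}
Each of the following quantities is $O(\lambda M)$:
\begin{itemize}
\item[\rm(a)] the sum of $d(a,x)$ over all merges at $(a,x)$ before the plan is finished,
\item[\rm(b)] $\sum_i\rho_iy_i$, and
\item[\rm(c)] $\sum_i\rho_ih_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The merges in phase $i\le I$ contribute at most $R_ik_{i-1}$. For transition $i$, fix for each city $v$ a port $p(v)$ and a path as in Lemma~\ref{lem:ports}, with $p(v)=v$ for ports. Let each edge $\{u,v\}$ of $H$ join the cycles of $p(u)$ and $p(v)$. This connects the cycles of each cluster, and fewer than $k_{i-1}$ edges suffice. These edges and the paths of their endpoints form a graph of length at most $c(Z_i)+501\rho_ik_{i-1}$. By doubling spanning trees, the ports in each of its components can be chained with total distance at most twice this length. Step (T1) is Kruskal's algorithm on the cycles, so it does at least as well. Now use (\ref{eq:k}) and (\ref{eq:mu}).

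(b) By (\ref{eq:pack}) we have $\rho_iy_i\le\rho_ik_i+2\mu_i$.

(c) Let $\Psi$ be the sum of $\max\{0,\mathrm{span}(f)-\theta\}$ over the active edges $f$. Here $\theta=50\rho_i$ during phase $i$, and $\theta$ is doubled just before (T2). This doubling lowers $\Psi$ by at least $50\rho_ih_i$. A merge at $(a,x)$ raises $\Psi$ by at most $2d(a,x)+2\theta$, and an exchange in (T2) raises it by at most $3200\rho_i$. Nothing else raises $\Psi$. Indeed, the other exchanges in (S1) create spans of at most $3R_i$, those in (T3) create spans of at most $41\rho_{i+1}$, and links activated in (T4) have span at most $\rho_{i+1}$. All these are below the current $\theta$. As $\Psi$ starts at zero and is nonnegative, (c) follows from (a), (b), and (\ref{eq:k}).\qed
\end{proof}

A link for phase $j$ is \emph{good} if its length exceeds $R_j$, and \emph{bad} otherwise. A good link is not scanned in phase $j$ or earlier. No exchange touches a link for phase $j$ before step (T4) of transition $j-1$. Call $x\in X_j$ \emph{safe} if at least two links are available at $x$ and no bad link for phase $j$ has its foot within $d_{j-1}$-distance $10\rho_j$ of $x$. The edge selected for a safe city is a good link. Let $u_j$ be the number of unsafe cities in $X_j$.

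\begin{lemma}\label{lem:unsafe}
We have $\sum_{j\le I}\rho_ju_j=O(\lambda M)$.
\end{lemma}

\begin{proof}
Write $i=j-\tau$, so that $\rho_j=\lambda\rho_i$ and $R_j=\rho_i$. Distances refer to $d_{j-1}\le d_i$ unless stated otherwise. We distinguish three kinds of unsafe cities $x\in X_j$.

\smallskip\noindent\emph{Case 1: The cluster of $x$ lies within distance $10\rho_j$ of $x$.}
There are at most $k_{j-1}$ such cities, and (\ref{eq:k}) applies.

\smallskip\noindent\emph{Case 2: A bad link for phase $j$ has its foot within distance $10\rho_j$ of $x$.}
To each bad link made in a transition $i$ assign a tube of width $\rho_i$ at that moment, whose path $P$ is a shortest path between the endpoints of the link. Thus $800\rho_i\le c(P)\le3200\rho_i$. By the end of phase $i+\tau$ the link is in $H$ and closes $P$ to a cycle of length at most $c(P)+\rho_i$. From then on the tube has diameter at most
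$$\delta~:=~\tfrac12\bigl(c(P)+\rho_i\bigr)+2\rho_i~\le~\min\{0.6\,c(P),\ \rho_{i+\tau}/20\}.$$
Divide the transitions into blocks of $\tau$ consecutive ones. In each block go through the tubes by nonincreasing width, and keep a tube if it is disjoint from those already kept in the block. Regard each kept tube as a bundle. Lemma~\ref{lem:fold} applies once with the even and once with the odd blocks as rounds. So the kept paths have total length at most $6M$, and the kept widths sum to at most $M$.

The tube of the bad link near $x$ meets a kept tube, possibly itself, from a transition $i'$ with $i\le i'\le j-1$. Let $P'$ be the path of that tube. The distance from $x$ to $P'$ is at most
$$10\rho_j+3201\rho_i+\rho_{i'}~\le~11\rho_j,$$
and $c(P')\le3200\rho_{i'}\le1600\rho_j$. The members of $X_j$ are more than $40\rho_j$ apart, so their nearest points on $P'$ are more than $18\rho_j$ apart. Hence at most $90$ members of $X_j$ are assigned to this tube. This happens only for $j\le i'+\tau$, so the tube contributes at most $180\lambda\rho_{i'}$ to our sum. Case~2 therefore contributes at most $180\lambda M$.

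\smallskip\noindent\emph{Case 3: Neither of the above holds.}
Call a city $v$ \emph{served} if, at the start of (T2) in transition $i$, some site has its foot within $d_i$-distance $300\rho_i$ of $v$. By maximality of the chosen sites, a link for phase $j$ then has its foot within $\rho_j+300\rho_i\le1.1\rho_j$ of $v$.

We claim that if $v$ is not served, then the $d_i$-ball of radius $3000\rho_i$ around $v$ contains, at that time, a whole cluster, or an endpoint of a long active edge, or edges of $Z_i$ of total length at least $\rho_i$. Suppose that it contains none of these. Then there is a city $v'$ with $2000\rho_i\le d_i(v,v')\le2001\rho_i$. The paths of Lemma~\ref{lem:ports} for $v$ and $v'$ have length at most $300\rho_i$, since otherwise an initial part would contain edges of $Z_i$ of length at least $49\rho_i$ inside the ball. The ports at their ends lie in the ball and hence on short active edges. Their $d_i$-distance is between $1400\rho_i$ and $2601\rho_i$. This gives a site that serves $v$, which proves the claim.

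Take a shortest path from $x$ to a city at distance more than $10\rho_j$. Consider its two parts at distances $[3\rho_j,4\rho_j]$ and $[7\rho_j,8\rho_j]$ from $x$. If both contained a served city, there would be two links for phase $j$ with feet at distances in $[1.9\rho_j,5.1\rho_j]$ and $[5.9\rho_j,9.1\rho_j]$ from $x$. As we are not in Case~2, they would be good and hence available, and $x$ would be safe. So one part has no served city. Its edges have length at most $\rho_i$, so it contains at least $\lambda/10^4$ cities with pairwise distances greater than $6000\rho_i$. Cities obtained from different $x$ are more than $24\rho_j$ apart. As $d_i\ge d_{j-1}$, the balls of the claim around all these cities are disjoint. The contribution of Case~3 to $\rho_ju_j$ is thus at most
$$\rho_j\cdot\frac{10^4}{\lambda}\Bigl(k_i+2h_i+\frac{c(Z_i)}{\rho_i}\Bigr)~=~10^4\bigl(\rho_ik_i+2\rho_ih_i+c(Z_i)\bigr).$$
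This sums to $O(\lambda M)$ by (\ref{eq:k}), (\ref{eq:mu}), and Lemmas~\ref{lem:ports} and~\ref{lem:sums}.\qed
\end{proof}

\subsection{The Length of the Tour}

\begin{theorem}\label{thm:upper}
On every metric instance with $n$ cities, the link algorithm returns a tour of length $O(\sqrt{\log n})\cdot M$.
\end{theorem}

\begin{proof}
The initial plan has length zero and the final plan is the tour. We bound the increases caused by the exchanges.

Consider phase $j\le I$. For this phase only, count each active edge $f$ with length $\max\{c(f),3R_j\}$. At the start this adds at most $3R_j|X_j|$. Accepting an edge does not increase the count. Neither does exchanging two broken edges in (S1), as the new edges have length at most $3R_j$. A merge increases the count by at most $2R_j+6R_j$. By (\ref{eq:pack}), the plan grows in phase $j$ by at most
$$3R_j|X_j|+8R_jk_{j-1}~=~O(\rho_{j-1}k_{j-1}+\mu_{j-1}).$$
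This sums to $O(\lambda M)$ by (\ref{eq:k}) and (\ref{eq:mu}).

Steps (T1) and (T2) cost $O(\lambda M)$ in total by Lemma~\ref{lem:sums}(a) and (b).

An exchange in (T3) or (T4) after phase $j$ costs at most $80\rho_{j+1}$. It removes at least one broken edge and creates none. So we bound the number of broken edges at the end of phase $j$. At its start, all but at most $u_j$ active edges are good links for phase $j$. These are not scanned during the phase. Hence they do not break, and only a merge can remove them. The number of other active edges therefore grows only in merges, by at most two each time. So the phase ends with at most $u_j+2k_{j-1}$ broken edges. By Lemma~\ref{lem:unsafe} and (\ref{eq:k}), steps (T3) and (T4) cost $O(\lambda M)$ in total.

When the plan is finished, the distances used in (T1) sum to at most $2M$, as do those used for pairing the broken edges, by doubling spanning trees. The last exchange costs at most $2M$, because no edge is longer than $M$. So finishing costs at most $10M$. The tour has length $O(\lambda M)$, and $\lambda=O(\sqrt{\log n})$.\qed
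\end{proof}

Every tour has length at least $M$. Theorems~\ref{thm:lower} and~\ref{thm:upper} therefore give our main result.

\begin{theorem}\label{thm:main}
On metric, euclidean, and rectilinear TSP instances with $n$ cities, the best approximation ratio of a scanning algorithm is $\Theta(\sqrt{\log n})$. This holds for deterministic and for randomized algorithms, with or without constant lookahead.
\end{theorem}

The same proofs give the result for every $L^p$-norm in the plane. The lower bound uses the order by length, and it says nothing about priority algorithms that read the edges in another order.

\end{document}
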